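\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}

\title[Packing Monochromatic Triangles in Three Colors]{Beyond Two Colors: Erd\H{o}s' Monochromatic Triangle Packing Problem for Three Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s conjectured in 1997 that every $2$-coloring of the edges of $K_n$ has $n^2/12-o(n^2)$ edge-disjoint monochromatic triangles. Gruslys and Letzter gave a computer-assisted proof in 2020 and raised the problem for more colors. We solve it for three colors: for large $n$, the least possible size of a maximum family of edge-disjoint monochromatic triangles is exactly $\binom n2-t_{16}(n)=n^2/32-O(n)$, where $t_{16}(n)$ is the size of the $16$-partite Tur\'an graph. This also settles the three-color version of Jacobson's problem, in which all the triangles must have the same color. More generally, we show that every $3$-colored graph with $n$ vertices and $t_{16}(n)+k$ edges has $k-o(n^2)$ edge-disjoint monochromatic triangles, which is asymptotically sharp for every $k$. Our method gives bounds for any number of colors, as well as a short computer-free proof of Erd\H{o}s' original conjecture.
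\end{abstract}

\maketitle

\section{Introduction}

Ramsey theory begins with the fact that every $2$-coloring of $K_6$ has a monochromatic triangle. (Throughout, colorings are colorings of edges.) More generally, the \emph{Ramsey number} $R_r$ is the least $n$ such that every $r$-coloring of $K_n$ has a monochromatic triangle. In 1955, Greenwood and Gleason~\cite{GG55} proved that $R_3=17$ and that $R_r\le\lfloor e\cdot r!\rfloor+1$.

For large $n$ there are many monochromatic triangles, and one may ask how many of them can be chosen edge-disjoint. For a colored graph $G$, let $\nu(G)$ be the maximum number of edge-disjoint monochromatic triangles in $G$, and let $f_r(n)$ be the minimum of $\nu$ over all $r$-colorings of $K_n$. Two red cliques of equal size with only blue edges between them show that $f_2(n)\le n^2/12$. In 1997, Erd\H{o}s~\cite{E97} conjectured that this is asymptotically the truth.

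In 2001, Erd\H{o}s, Faudree, Gould, Jacobson, and Lehel~\cite{EFGJL01} proved that $f_2(n)\ge 3n^2/55-o(n^2)$. In 2004, Keevash and Sudakov~\cite{KS04} improved the constant to $1/12.89$ using fractional packings and a computer search. The case in which one color class is triangle-free was studied by Yuster~\cite{Y07} and settled by Tyomkyn~\cite{T21}. Finally, in 2020, Gruslys and Letzter~\cite{GL20} proved the conjecture by an induction whose base cases are checked by computer.

\begin{thm}[Gruslys and Letzter~\cite{GL20}]\label{thm:GL}
We have $f_2(n)=n^2/12+o(n^2)$.
\end{thm}

Jacobson (see~\cite{EFGJL01}) considered the variant in which the triangles must all have the same color, and conjectured that the answer for two colors is $n^2/20+o(n^2)$. Both Tyomkyn~\cite[Section~5]{T21} and Gruslys and Letzter~\cite[Section~8]{GL20} proposed extending this line of work to more colors.

\begin{problem}\label{prob:main}
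For $r\ge3$, how many edge-disjoint monochromatic triangles must an $r$-coloring of $K_n$ contain?
\end{problem}

For three colors there are two natural candidates for the extremal coloring. The first extends Erd\H{o}s' example: take five green cliques of equal size, and color the edges between them according to the red-blue coloring of $K_5$ with no monochromatic triangle. This coloring has $\nu=n^2/30+o(n^2)$, and Cummings, Kr\'al', Pfender, Sperfeld, Treglown, and Young~\cite{CKPSTY13} proved that it minimizes the total \emph{number} of monochromatic triangles for large $n$.

For the second, split the vertices into $16$ parts as equally as possible, color the edges between the parts according to a $3$-coloring of $K_{16}$ with no monochromatic triangle, and color the edges inside the parts arbitrarily. Every monochromatic triangle then uses an edge inside a part. The number of such edges is
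\[
g(n):=\binom n2-t_{16}(n)=\frac{n^2}{32}-\frac n2+O(1),
\]
where $t_{16}(n)$ is the number of edges of the $16$-partite Tur\'an graph. Hence $f_3(n)\le g(n)$.

In the other direction, Tur\'an's Theorem shows that at least $g(n)$ edges must be deleted to destroy all monochromatic triangles. Together with Krivelevich's fractional version of Tuza's Conjecture~\cite{K95} and a theorem of Haxell and R\"odl~\cite{HR01}, this gives $f_3(n)\ge n^2/64-o(n^2)$. We are not aware of a better bound in the literature. Our main result solves Problem~\ref{prob:main} for three colors exactly, as follows.

\begin{thm}\label{thm:main}
For all sufficiently large $n$, we have $f_3(n)=\binom n2-t_{16}(n)$.
\end{thm}

Theorem~\ref{thm:main} also solves Jacobson's variant for three colors. The lower bound below follows by the pigeonhole principle. For sharpness, split the edges inside the $16$ parts as equally as possible among the colors.

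\begin{cor}\label{cor:Jacobson}
For all sufficiently large $n$, every $3$-coloring of $K_n$ has $\lceil g(n)/3\rceil$ edge-disjoint monochromatic triangles of the same color, and this is best possible.
\end{cor}

\subsection{General host graphs and more colors}

The asymptotic form of Theorem~\ref{thm:main} does not require the host graph to be complete. Define $a_{-1}:=0$ and $a_r:=r\cdot a_{r-1}+1$ for $r\ge0$. Thus
\[
a_0=1,\quad a_1=2,\quad a_2=5,\quad a_3=16,\quad a_4=65,
\]
and $a_r=\lfloor e\cdot r!\rfloor$ for $r\ge1$. In all asymptotic statements, $r$ is fixed and $n$ tends to infinity.

\begin{thm}\label{thm:hosts}
For each integer $r\ge3$, every $r$-colored graph $G$ on $n$ vertices satisfies
\[
\nu(G)\ge e(G)-\Big(1-\frac1{a_r}\Big)\frac{n^2}{2}-o(n^2).
\]
\end{thm}

In particular, a $3$-colored graph with $t_{16}(n)+k$ edges has $k-o(n^2)$ edge-disjoint monochromatic triangles. This is asymptotically sharp for all $0\le k\le g(n)$, as we may keep just $k$ of the edges inside the parts in the construction above.

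For $r\ge4$ the value of $R_r$ is unknown, and we do not determine $f_r(n)$. However, whatever $R_r$ may be, it determines $f_r(n)$ asymptotically up to a factor of $3/2$.

\begin{thm}\label{thm:Ramsey}
For each integer $r\ge1$, we have
\[
\frac{n^2}{3(R_r-1)}-o(n^2)\le f_r(n)\le\frac{n^2}{2(R_r-1)}.
\]
\end{thm}

Neither constant can be improved for all $r$, since the lower bound is tight for $r=1$ and the upper bound is tight for $r=3$.

\subsection{Outline of Paper}

Section~\ref{s:Overview} reduces the problem to an inequality about three classes of edges and explains why that inequality should hold. Section~\ref{s:General} proves the inequality and Theorems~\ref{thm:hosts} and~\ref{thm:Ramsey}, and recovers Theorem~\ref{thm:GL} along the way. Section~\ref{s:Exact} describes the nearly extremal $3$-colorings and proves Theorem~\ref{thm:main}.

\section{Proof Overview}\label{s:Overview}

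\subsection{Rounding: Reducing to three weights}

A \emph{fractional packing} of a colored graph $G$ assigns non-negative weights to the monochromatic triangles so that the triangles through each edge have total weight at most $1$. Let $\nu^*(G)$ be the maximum total weight of a fractional packing. As in~\cite{KS04,GL20}, we may work with $\nu^*$ in place of $\nu$, by applying the theorem of Haxell and R\"odl to each color class.

\begin{thm}[Haxell and R\"odl~\cite{HR01}]\label{thm:HR}
For every $r\ge1$ and $\varepsilon>0$, every $r$-colored graph $G$ on $n$ vertices, with $n$ sufficiently large, satisfies $\nu(G)\ge\nu^*(G)-\varepsilon n^2$.
\end{thm}

By linear programming duality, $\nu^*(G)$ is the minimum total weight of a \emph{fractional cover}, that is, a function $w\colon E(G)\to[0,1]$ under which each monochromatic triangle has weight at least $1$. We round such a function to the three values $0$, $1/3$, and $1$. The result need not be a fractional cover, but it retains the following property.

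\begin{definition}[Admissible partition]
A partition of the edges of a colored graph into \emph{light}, \emph{middle}, and \emph{heavy} edges is \emph{admissible} if, whenever two edges of a monochromatic triangle are light, the third is heavy.
\end{definition}

We use random thresholds that sum to $1$, a device that appears in the work of Aharoni, Holzman, and Krivelevich~\cite{AHK96} on hypergraph covers.

\begin{proposition}\label{prop:rounding}
Every colored graph $G$ has an admissible partition in which the numbers $h$ of heavy edges and $d$ of middle edges satisfy $h+\frac d3\le\nu^*(G)$.
\end{proposition}

\begin{proof}
Let $w$ be a fractional cover of total weight $\nu^*(G)$, and choose $\theta\in(0,1/3)$ uniformly at random. Call an edge $e$ light if $w(e)<\theta$, heavy if $w(e)>1-2\theta$, and middle otherwise. If two edges of a monochromatic triangle are light, then the third has weight more than $1-2\theta$. So the partition is admissible.

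Give the light, middle, and heavy edges costs $0$, $1/3$, and $1$, respectively. If $w(e)\le1/3$, then $e$ is never heavy and is middle with probability $3w(e)$. If $w(e)>1/3$, then $e$ is never light and is heavy with probability $(3w(e)-1)/2$. In both cases the expected cost of $e$ is $w(e)$. Hence $h+d/3$ has expectation $\nu^*(G)$, and some value of $\theta$ is as desired.
\end{proof}

Our main task is thus to prove the following inequality.

\begin{thm}\label{thm:key}
Let $r\ge1$, and let $G$ be an $r$-colored graph on $n$ vertices. If an admissible partition of $G$ has $h$ heavy edges and $d$ middle edges, then
\[
h+\frac{a_{r-1}}{a_r}\cdot d\ \ge\ e(G)-\Big(1-\frac1{a_r}\Big)\frac{n^2}{2}.
\]
\end{thm}

\subsection{Intuition for the inequality}

For $r=3$ and $G=K_n$, Theorem~\ref{thm:key} reads $32h+10d\ge n^2-16n$. This is asymptotically tight for both colorings from the introduction. In each of them, let the edges between the parts be light. With $16$ parts we let the remaining edges be heavy, so $h\approx n^2/32$. With five green cliques we let them be middle, so $d\approx n^2/10$. As a middle edge costs only $1/3$, the better coloring is decided by comparing $a_r$ with $3a_{r-1}$. For two colors we have $5<3\cdot2$, and the cliques win. For three colors we have $16>3\cdot5$, and the Ramsey coloring wins.

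The recurrence for $a_r$ comes from the argument of Greenwood and Gleason: if there is no monochromatic triangle, then the red neighborhood of a vertex spans no red edge, so we may use induction on the number of colors. Admissibility gives a similar property, namely that the light red neighborhood of a vertex spans no red edges other than heavy ones. Induction therefore yields an inequality inside every such neighborhood, and Lemma~\ref{lem:local} turns these inequalities into a bound on the total number of light red edges. When we sum the bounds over all $r$ colors, a heavy edge is charged $r$ times. A middle edge is charged only $r-1$ times, since it plays no part in the bound for its own color. This is why the coefficients are $a_r$ and $a_{r-1}$.

\begin{remark}
With more colors, the two constructions can be mixed. Chung's $4$-coloring of $K_{50}$ with no monochromatic triangle~\cite{C73} has two vertices $u$ and $v$ such that $ux$ and $vx$ have the same color for every other vertex $x$. Blow up each of the other $48$ vertices to a part of size $n/51$, and replace $u$ and $v$ by one clique of size $3n/51$ in the color of $uv$. Every monochromatic triangle lies in this clique or uses an edge inside another part, so $f_4(n)\le n^2/102+O(n)$. Hence the upper bound in Theorem~\ref{thm:Ramsey} can be tight for $r=4$ only if Chung's bound $R_4\ge51$ is not.
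\end{remark}

\section{The General Inequality and the Asymptotic Bounds}\label{s:General}

All vectors and matrices below are indexed by vertices. We write $|x|$ for the sum of the entries of a non-negative vector $x$, and $\one$ and $J$ for the all-ones vector and matrix. Following Motzkin and Straus~\cite{MS65}, we optimize quadratic forms over the simplex $\{x\ge0:|x|=1\}$. We use only the first-order condition: if $B$ is symmetric and $x$ maximizes or minimizes $x^TBx$ on the simplex, then $(Bx)_v=x^TBx$ for every $v$ with $x_v>0$.

\begin{lem}\label{lem:local}
Let $A$ be the adjacency matrix of a graph $F$, and let $Q$ be a symmetric matrix with non-negative entries. Suppose that $|y|^2\le y^TQy$ for every vertex $u$ and every non-negative vector $y$ supported on $N_F(u)$. Then $x^TAx\le x^TQx$ for every non-negative vector $x$.
\end{lem}

\begin{proof}
Suppose not. Then the maximum $\lambda$ of $x^T(A-Q)x$ on the simplex is positive. Let $x$ attain it, and let $U$ be the support of $x$. Choose $u\in U$ so that $m:=(Ax)_u$ is as large as possible. For every $v\in U$ we have
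\[
0\le(Qx)_v=(Ax)_v-\lambda\le m-\lambda,
\]
and in particular $m>0$. Let $y$ agree with $x$ on $N_F(u)$ and be zero elsewhere, so that $|y|=m$. Since $Q$ is non-negative, we obtain
\[
m^2\le y^TQy\le y^TQx\le m(m-\lambda),
\]
a contradiction.
\end{proof}

\subsection{Induction on the number of colors}

Consider an $r$-colored graph with an admissible partition. For each color $c$, let $L_c$ and $D_c$ be the adjacency matrices of the light edges and of the middle edges of color $c$, respectively. Put
\[
L:=\sum_cL_c,\qquad D:=\sum_cD_c,\qquad N:=J-L-D.
\]
Thus $N_{uv}=1$ if $u=v$, if $uv$ is a non-edge, or if $uv$ is heavy, and $N_{uv}=0$ otherwise.

\begin{lem}\label{lem:induction}
For every $r\ge0$, every $r$-colored graph $G$ with an admissible partition, and every non-negative vector $x$, we have
\[
|x|^2\le a_r\cdot x^TNx+a_{r-1}\cdot x^TDx.
\]
\end{lem}

\begin{proof}
We use induction on $r$. If $r=0$, then $G$ has no edges, so $N=J$ and equality holds.

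Now let $r\ge1$ and fix a color $c$. Given a vertex $u$, let $X$ be the set of vertices joined to $u$ by a light edge of color $c$. By admissibility, all edges of color $c$ in $G[X]$ are heavy. Deleting them leaves an $(r-1)$-colored graph on $X$ with an admissible partition, whose matrices are the restrictions of $N$ and $D-D_c$ to $X$. By induction, every non-negative vector $y$ supported on $X$ satisfies $|y|^2\le y^TQ_cy$, where
\[
Q_c:=a_{r-1}N+a_{r-2}(D-D_c).
\]
The matrix $Q_c$ is symmetric and non-negative, and it does not depend on $u$. So Lemma~\ref{lem:local} gives $x^TL_cx\le x^TQ_cx$. Summing over the $r$ colors, we find that
\[
x^TLx\le ra_{r-1}\cdot x^TNx+(r-1)a_{r-2}\cdot x^TDx.
\]
Now add $x^TNx+x^TDx$ to both sides. The left side becomes $x^TJx=|x|^2$. The coefficients on the right become $ra_{r-1}+1=a_r$ and $(r-1)a_{r-2}+1=a_{r-1}$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
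Lemma~\ref{lem:induction} with $x=\one$ gives
\[
n^2\le a_r\big(n^2-2e(G)+2h\big)+2a_{r-1}d.
\]
Divide by $2a_r$ and rearrange.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hosts}]
Take the partition from Proposition~\ref{prop:rounding}. Since $r\ge3$, we have $a_{r-1}/a_r<1/3$. Hence by Theorem~\ref{thm:key},
\[
\nu^*(G)\ge h+\frac d3\ge e(G)-\Big(1-\frac1{a_r}\Big)\frac{n^2}2,
\]
and Theorem~\ref{thm:HR} completes the proof.
\end{proof}

\begin{remark}
For a $2$-coloring $G$ of $K_n$, the same argument gives
\[
\nu^*(G)\ge h+\frac d3\ge\frac56\Big(h+\frac{2d}5\Big)\ge\frac56\Big(\frac{n^2}{10}-\frac n2\Big)=\frac{n^2}{12}-\frac{5n}{12}.
\]
Together with Theorem~\ref{thm:HR}, this is a computer-free proof of Theorem~\ref{thm:GL}.
\end{remark}

\subsection{A bound in terms of the Ramsey number}

\begin{proof}[Proof of Theorem~\ref{thm:Ramsey}]
For the upper bound, split the vertices as equally as possible into $R_r-1$ parts, and color the edges between the parts according to an $r$-coloring of $K_{R_r-1}$ with no monochromatic triangle. Every monochromatic triangle uses one of the at most $n^2/(2(R_r-1))$ edges inside the parts.

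For the lower bound, let $G$ be an $r$-coloring of $K_n$, and take the partition from Proposition~\ref{prop:rounding}. Put $C:=3N+D$. Let $x$ minimize $x^TCx$ on the simplex, let $\mu$ be the minimum, and let $U$ be the support of $x$. Choose $S\subseteq U$ to maximize
\[
\frac32|S|-\sum_{\{u,v\}\in\binom S2}C_{uv}.
\]
Removing a vertex from $S$ does not increase this quantity, and $C$ has integer entries. So every $u\in S$ satisfies $\sum_{v\in S\setminus\{u\}}C_{uv}\le1$. Thus $S$ spans no heavy edge and its middle edges form a matching. Each triangle in $S$ therefore has at least two light edges and no heavy edge, so it is not monochromatic. Hence $|S|\le R_r-1$.

Adding a vertex does not increase the quantity either, so $\sum_{v\in S}C_{uv}\ge2$ for all $u\in U\setminus S$. The same holds for $u\in S$, since $C_{uu}=3$. Consequently,
\[
\mu|S|=\sum_{v\in S}(Cx)_v=\sum_{u\in U}x_u\sum_{v\in S}C_{uv}\ge2.
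\]
It follows that
\[
3n+6\nu^*(G)\ge3n+6h+2d=\one^TC\one\ge\mu n^2\ge\frac{2n^2}{R_r-1},
\]
and we conclude by Theorem~\ref{thm:HR}.
\end{proof}

\section{The Exact Result}\label{s:Exact}

We need two more known results. The first is the Erd\H{o}s--Simonovits Stability Theorem, in the case of $K_{17}$.

\begin{thm}[see Simonovits~\cite{S68}]\label{thm:ES}
For every $\varepsilon>0$ there exists $\eta>0$ such that the following holds for sufficiently large $n$. If a $K_{17}$-free graph on $n$ vertices has at least $t_{16}(n)-\eta n^2$ edges, then its vertices can be split as equally as possible into $16$ parts so that at most $\varepsilon n^2$ pairs from distinct parts are non-adjacent.
\end{thm}

\begin{thm}[Borodin, Kostochka, and Woodall~\cite{BKW97}]\label{thm:BKW}
If each edge of a graph with maximum degree $\Delta$ has a list of at least $3\Delta/2$ labels, then the edges can be labeled from their lists so that edges sharing a vertex get distinct labels.
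\end{thm}

\subsection{Colorings of \texorpdfstring{$K_{16}$}{K16}}

Call a $3$-coloring of the complete graph on $[16]$ \emph{good} if it has no monochromatic triangle. Fix a good coloring $\chi$. A \emph{pattern} is a vector $\sigma\in[3]^{16}$, which we view as the colors of the edges from a new vertex to $[16]$. The \emph{link} of $\sigma$ is the graph on $[16]$ whose edges are the pairs $ij$ with $\sigma_i=\sigma_j=\chi(ij)$. We say that $\sigma$ is a \emph{clone of $i$} if $\sigma_j=\chi(ij)$ for all $j\ne i$, and a \emph{clone} if this holds for some $i$. There are at most $48$ clones.

\begin{lem}\label{lem:rigid}
For every good coloring $\chi$, all of the following hold:
\begin{itemize}
\item[(a)] every vertex lies in exactly five edges of each color;
\item[(b)] if a good coloring agrees with $\chi$ on all edges avoiding some vertex $i$, then it equals $\chi$;
\item[(c)] the link of every pattern has an edge, and the link of a pattern that is not a clone has two disjoint edges;
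\item[(d)] if $\sigma$ is a clone of $i$, and $\sigma'$ differs from $\sigma$ in exactly one coordinate $j$, where $j\ne i$, then $\sigma'$ is not a clone.
\end{itemize}
\end{lem}

\begin{proof}
Since $R_2=6$, a vertex lies in at most five edges of each color. As it lies in $15$ edges, (a) follows. By (a), the color of $ij$ is determined by the other $14$ edges at $j$, which gives (b).

For (c), the link of $\sigma$ has an edge because $R_3=17$. The link has no triangle, since such a triangle would be monochromatic in $\chi$. So if it has no two disjoint edges, then all its edges contain some vertex $i$. Recoloring each edge $ij$ with $\sigma_j$ then yields a good coloring, and by (b), $\sigma$ is a clone of $i$.

For (d), clearly $\sigma'$ is not a clone of $i$. Suppose it is a clone of $i'\ne i$, and let $c:=\chi(ii')$. By (a), there is a vertex $\ell\notin\{i,i',j\}$ with $\chi(i\ell)=c$. Then $\chi(i'\ell)=\sigma'_\ell=\sigma_\ell=c$, so $ii'\ell$ is a monochromatic triangle, a contradiction.
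\end{proof}

\subsection{Stability}

A \emph{transversal} of $16$ disjoint sets consists of one vertex from each set. In a colored complete graph, a transversal induces a coloring of the complete graph on $[16]$.

\begin{lem}\label{lem:stability}
Consider a sequence of $3$-colorings $G$ of $K_n$, with $n\to\infty$, such that $\nu(G)\le n^2/32+o(n^2)$. Then each $G$ has a partition into parts $U_1,\dots,U_{16}$, as equal as possible, and a good coloring $\chi$ such that, for all $i\ne j$, all but $o(n^2)$ edges between $U_i$ and $U_j$ have color $\chi(ij)$.
\end{lem}

\begin{proof}
Take the partition of the edges from Proposition~\ref{prop:rounding}. By Theorems~\ref{thm:HR} and~\ref{thm:key},
\[
\frac{n^2}{32}-\frac n2\le h+\frac{5d}{16}\le h+\frac d3\le\frac{n^2}{32}+o(n^2).
\]
Hence $d=o(n^2)$ and $h=n^2/32+o(n^2)$, so there are $t_{16}(n)-o(n^2)$ light edges. The graph of light edges has no monochromatic triangle, and thus no $K_{17}$. By Theorem~\ref{thm:ES}, there are parts $U_1,\dots,U_{16}$, as equal as possible, such that all but $o(n^2)$ edges between the parts are light. So a uniformly random transversal induces a good coloring with probability $1-o(1)$.

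Let $T$ and $T'$ be independent uniformly random transversals, and turn $T$ into $T'$ one part at a time. Each of the $17$ transversals in this process is uniformly distributed, so with probability $1-o(1)$ all of them induce good colorings. In that event, $T$ and $T'$ induce the same good coloring, by Lemma~\ref{lem:rigid}(b). Fixing a suitable value of $T$, we obtain a good coloring $\chi$ that $T'$ induces with probability $1-o(1)$. This $\chi$ is as desired.
\end{proof}

\subsection{Constructing the packing}

It remains to remove the error term. We will show that each vertex either fits into one of the $16$ parts or lies in at least $n/16$ triangles of its own, and that every edge inside a part can be given a separate triangle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in the introduction that $f_3(n)\le g(n)$. Suppose for a contradiction that, for infinitely many $n$, there is a $3$-coloring $G$ of $K_n$ with $\nu(G)<g(n)$. Apply Lemma~\ref{lem:stability} to this sequence. Call an edge between the $i$th and $j$th parts \emph{wrong} if its color is not $\chi(ij)$. There are at most $\varepsilon n^2$ wrong edges for some $\varepsilon=o(1)$, so at most $2\sqrt\varepsilon\,n$ vertices lie in more than $\sqrt\varepsilon\,n$ of them. Hence we may choose sets $V_i\subseteq U_i$, all of the same size $m=n/16-o(n)$, whose vertices each lie in $o(n)$ wrong edges. Let $Z$ be the set of the remaining $o(n)$ vertices. From now on, transversals are transversals of $V_1,\dots,V_{16}$.

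\medskip
\noindent\emph{Step 1: Sorting the vertices of $Z$.}
For $z\in Z$, the colors of the edges from $z$ to a uniformly random transversal form a random pattern with independent coordinates. Call $z$ \emph{exceptional} if the probability that this pattern is not a clone is at least $1/500$.

Suppose that $z$ is not exceptional. Then some clone $\sigma$, say of $i$, has probability $p\ge\frac1{48}\cdot\frac{499}{500}\ge\frac1{50}$. For $j\ne i$, let $p_j$ be the proportion of vertices of $V_j$ that are joined to $z$ in a color other than $\chi(ij)$. The patterns that differ from $\sigma$ in coordinate $j$ alone have total probability $p\cdot p_j/(1-p_j)\ge p_j/50$. These events are disjoint for distinct $j$, and by Lemma~\ref{lem:rigid}(d) none of these patterns is a clone. Hence $\sum_{j\ne i}p_j\le1/10$. We assign $z$ to the $i$th part.

Let $W_i$ consist of $V_i$ and the vertices assigned to the $i$th part. Then $|W_i|=m+o(n)$, and for large $n$,
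\begin{equation}\label{eq:wrong}
\text{every vertex of $W_i$ sends at most $m/10$ wrong edges to $\textstyle\bigcup_{j\ne i}V_j$.}
\end{equation}

\medskip
\noindent\emph{Step 2: Triangles at the exceptional vertices.}
For each exceptional vertex $z$ in turn, we choose a matching $M_z$ of at least $n/16$ edges between distinct sets $V_i$. Each edge of $M_z$ will form a monochromatic triangle with $z$, and no edge will lie in two of the matchings. We call the edges of the matchings chosen so far \emph{used}.

To find $M_z$, call a transversal \emph{clean} if it spans no wrong edge and no used edge. There are at most $|Z|\cdot n=o(n^2)$ used edges, so a uniformly random transversal is clean with probability $1-o(1)$. By Lemma~\ref{lem:rigid}(c), a clean transversal spans an edge that forms a monochromatic triangle with $z$, and it spans two disjoint such edges if the pattern of $z$ on it is not a clone. Now order each $V_i$ independently and uniformly at random, and use the orders to split $\bigcup_iV_i$ into $m$ disjoint transversals. Each of them is uniformly distributed. So together they supply a matching of expected size at least
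\[
\Big(1+\frac1{500}-o(1)\Big)m\ge\frac n{16},
\]
and hence $M_z$ exists. At the end of this step, every vertex lies in at most $|Z|=o(n)$ used edges.

\medskip
\noindent\emph{Step 3: Triangles on the edges inside the parts.}
Each color class of $\chi$ is $5$-regular, so it has an orientation with all out-degrees at least $2$. (Add a vertex joined to all $16$ vertices and orient along an Euler tour.) Fix these orientations. For $i\in[16]$ and a color $c$, choose two out-neighbors $j$ and $j'$ of $i$ in color $c$, and put $P_{i,c}:=V_j\cup V_{j'}$.

To each edge $uv$ of color $c$ inside $W_i$, assign the list of all $x\in P_{i,c}$ such that $ux$ and $vx$ are unused edges of color $c$. By~\eqref{eq:wrong}, each list has size at least
\[
2m-\frac{2m}{10}-o(n)\ge\frac32|W_i|.
\]
By Theorem~\ref{thm:BKW}, we may choose a vertex $x(uv)$ from each list so that edges of color $c$ in $W_i$ that share a vertex receive distinct choices. The triangles on $\{u,v,x(uv)\}$ are monochromatic, and for fixed $i$ and $c$ they are edge-disjoint.

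The triangles for distinct pairs $(i,c)$ are edge-disjoint as well. Indeed, an edge between $W_i$ and $W_j$ can appear only in the triangles for the tail of the arc between $i$ and $j$, and only in color $\chi(ij)$. Finally, none of these triangles contains a used edge or an exceptional vertex, so they share no edge with the triangles from Step~2.

\medskip
Let $b$ be the number of exceptional vertices. Steps~2 and~3 show that
\[
\nu(G)\ge\frac{bn}{16}+\sum_{i=1}^{16}\binom{|W_i|}2\ge\frac{bn}{16}+g(n-b)\ge g(n).
\]
Here the second inequality holds by convexity, and the third holds because $g(s)-g(s-1)=\lfloor(s-1)/16\rfloor\le n/16$ for all $1\le s\le n$. This contradicts the choice of $G$.
\end{proof}

\end{document}
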